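# Capture-recapture surveys with unknown dependence: identification from three samples and rate-optimal confidence intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capture-recapture (CRC) surveys infer the size of a hidden population from the overlap between samples. A single table cannot reveal how the samples depend on one another, so current methods require the analyst to fix, bound, or model that dependence. We show that variation across strata, such as years or regions, can replace this input. Suppose that capture probabilities vary across strata while the dependence structure, which may be arbitrary and is unknown, stays the same. Then three samples nonparametrically identify all relative population sizes, and two samples do not. This follows from a necessary and sufficient condition that also covers referrals between samples and changing pairwise dependence. If the unknown copulas are analytic, absolute sizes are identified too. For $K$ strata and a qualitative monotonicity assumption, sharp bounds are given by shortest paths in a graph, and they yield confidence intervals with finite-sample coverage and no tuning parameters. With large strata, the intervals for relative sizes have length of order $\log K/\sqrt K$, which no valid procedure can improve. For $\beta$-smooth dependence the optimal order is $K^{-\beta/2}$, up to logarithms.

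**Statement of Significance.** Estimates of hidden populations are sensitive to dependence between data sources, and its strength is usually supplied by assumption. This paper shows that an agency running the same three sources in many places or periods can learn how population size changes without knowing the form, sign, or strength of the dependence, provided that it is stable. Outside knowledge about the size of one stratum then carries over to all the others.

## 1. Introduction

Public health and human rights agencies need to know the sizes of populations that cannot be enumerated, and whether those populations are growing. CRC surveys link $k$ incomplete samples and extrapolate to the units that every sample missed. The observed table is compatible with any number of missed units, so the answer rests on an identifying assumption (Binette and Steorts 2022; Aleshin-Guendel, Sadinle and Wakefield 2024). Unobserved heterogeneity alone is enough to defeat identification (Link 2003).

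The traditional remedy sets a log-linear interaction to zero (Fienberg 1972). Recent nonparametric methods impose such a restriction at each covariate value (Das, Kennedy and Jewell 2021; Dulce Rubio and Kennedy 2024). Sun, Van Baelen, Plettinckx and Crawford (2023) require only bounds on pairwise odds ratios, and suggest imposing them stratum by stratum when covariates are available. The width of their intervals is governed by the bounds that the analyst chooses. Tam (2026) obtains estimable bounds when one source is a probability survey and its response mechanism lies in a stated family. Strata have also been linked through external sex ratios (Wolter 1990; Bell 1993) or a parametric model (Chatterjee and Bhuyan 2017). In each of these approaches, the value, range, or functional form of the dependence is an input.

Can the dependence be learned instead? Surveillance systems often use the same sources in many strata, and the reach of each source changes with its funding and staffing. We assume that these changes move the capture probabilities but leave the dependence structure alone. Neither the probabilities nor the structure is known, and no exclusion restriction on covariates is imposed.

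In this paper, we determine when such stability identifies relative population sizes (Theorem 1), and give a condition under which it identifies absolute sizes (Corollary 1). For finitely many strata we derive sharp bounds (Theorem 2) and finite-sample confidence intervals (Theorem 3). We then establish the optimal order of interval length (Theorems 4 and 5). Proofs are in the Supplementary Appendix.

Several ideas have precedents in other fields. Heckman and Honoré (1989) used covariates to overcome nonidentification in dependent competing risks, and Hui and Walter (1980) used several populations to identify diagnostic error rates. Copula stability appears in difference-in-differences (Callaway and Li 2019). Identification by chains of matched comparisons appears in Torgovitsky (2015) and D'Haultfœuille and Février (2015). Our shortest-path bounds resemble those of revealed preference theory (Afriat 1967; Varian 1983). The logarithm in Theorem 4 arises as in first-passage percolation on the complete graph (Janson 1999; Bhamidi and van der Hofstad 2012).

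## 2. Motivating example

Give each unit an unobserved standard exponential variable $\Lambda$. Given $\Lambda$, the unit enters the samples independently, entering sample $r$ with probability $\exp\{-\Lambda(1/p_r-1)\}$. Over four years, the marginal capture probabilities $p_1,p_2,p_3$ rise one at a time from $0.1$ to $0.5$, while the population halves. The expected counts are as follows.

| Year | True size | Samples 1, 2, 3 | Overlaps 12, 13, 23 |
|---|---|---|---|
| 1 | 5700 | 570, 570, 570 | 300, 300, 300 |
| 2 | 4180 | 2090, 418, 418 | 380, 380, 220 |
| 3 | 3300 | 1650, 1650, 330 | 1100, 300, 300 |
| 4 | 2850 | 1425, 1425, 1425 | 950, 950, 950 |

Standard methods get the direction of the trend wrong. The Petersen estimate, the product of two sample sizes divided by their overlap, rises from 1083 to about 2138. The log-linear estimate with no three-way interaction rises from about 2201 to 2850.

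Now compare years 1 and 2 using only samples 2 and 3. Both sample sizes and their overlap are multiplied by $11/15$, so the two *recapture rates* (the overlap divided by each sample size) are unchanged. If these rates determine the pair's capture probabilities, by any rule common to both years, the population was multiplied by $11/15$ as well. Samples 1 and 3 link years 2 and 3 with factor $15/19$. Samples 1 and 2 link years 3 and 4 with factor $19/22$. The product is $1/2$, the correct answer. The model for $\Lambda$ was never used, and all three capture probabilities changed.

## 3. Setting

Stratum $x\in\mathcal X$ is a closed population of size $M(x)$, and records are linked without error. For a nonempty $T\subseteq\{1,\dots,k\}$, let $p_T(x)$ be the probability that a randomly chosen unit appears in every sample in $T$. We write $p_r$ and $p_{rt}$ for single samples and pairs, and assume $p_r>p_{rt}>0$. The count of units appearing in every sample in $T$ has mean
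$$m_T(x)=M(x)p_T(x).$$
By inclusion–exclusion, these means are equivalent to the expected observable table. Let $m_{\rm obs}(x)$ be the expected number of distinct units observed.

A *candidate* is any function $M'\ge m_{\rm obs}$. Together with the probabilities $p'_T=m_T/M'$, it reproduces every expected table. The *identification set* consists of the candidates that satisfy the maintained assumptions. For a continuous covariate, $M$ and $m_T$ are densities in $x$, and identification treats $m_T(x)$ as known.

For inference we observe one table per stratum. Either all cells are independent Poisson variables (the Poisson model), or each stratum consists of $M(x)$ independent units whose capture distributions may differ. In the second case strata may depend on each other, as when the same people are present in several years.

## 4. Methods

### 4.1 Identification under unknown dependence

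Let $\mathcal F$ be a family of nonempty sets of samples whose probabilities are free to vary, and let $\mathcal T$ be a nonempty family of other such sets. For each $T\in\mathcal T$, fix a nonempty $\mathcal F_T\subseteq\mathcal F$. Write $p_{\mathcal F}=(p_F)_{F\in\mathcal F}$.

**Assumption 1 (Stability).** The map $x\mapsto p_{\mathcal F}(x)$ is continuous. For each $T\in\mathcal T$, there is a function $C_T$ such that $p_T(x)=C_T(p_{\mathcal F_T}(x))$ for all $x$.

The leading case is *pairwise stability*, in which $\mathcal F$ consists of the single samples, $\mathcal T$ consists of the pairs, and
$$p_{rt}(x)=C_{rt}(p_r(x),p_t(x)).$$
Each pairwise odds ratio is then an unknown function of its two margins, and higher-order dependence is unrestricted.

For example, let each unit have continuous thresholds $(V_1,\dots,V_k)$, and let it enter sample $r$ when $V_r\le e_r(x)$, where $e_r(x)$ is an unobserved effort. If the thresholds have the same copula in every stratum, its bivariate margins serve as the $C_{rt}$. The copula may express any combination of heterogeneity and association between sources.

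The next assumption concerns the true process only and is not imposed on candidates.

**Assumption 2 (Variation).** The set $\mathcal X\subseteq\mathbb R^d$ is open and connected. The map $p_{\mathcal F}$ is continuously differentiable, with derivative of rank $|\mathcal F|$ everywhere. No $C_T$ is homogeneous on a nonempty open subset $O$ of the range of $p_{\mathcal F_T}$, where homogeneous means that $C_T(\gamma v)=\gamma C_T(v)$ whenever $v,\gamma v\in O$.

The capture probabilities may range over an arbitrarily small open set. Homogeneity is excluded because it makes a proportional rise in effort look exactly like population growth.

**Theorem 1 (Identification of relative population sizes).** Suppose Assumptions 1 and 2 hold.

(a) If $\bigcap_{T\in\mathcal T}\mathcal F_T=\emptyset$, the identification set under Assumption 1 is
$$\Big\{\tau M:\ \tau\ge\sup_x \frac{m_{\rm obs}(x)}{M(x)}\Big\}.$$
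In particular, every ratio $M(y)/M(x)$ is point-identified.

(b) If some $F$ belongs to every $\mathcal F_T$, the identification set contains $Mp_F^{-\gamma}$ for every $\gamma>0$. Then $M(y)/M(x)$ is not identified whenever $p_F(x)\ne p_F(y)$.

The criterion is easy to check.

1. *Pairwise stability.* Relative sizes are identified if and only if $k\ge3$.
2. *Referrals.* Suppose inclusion in one sample can cause inclusion in another, along a known directed graph. Let $\mathcal T$ contain all sets of two or more samples, and let $\mathcal F_T$ consist of the samples in $T$ and their ancestors. Relative sizes are identified if and only if, for every sample, at least two other samples are not its descendants.
3. *Changing low-order dependence.* Suppose margins of order at most $j$ vary freely, and each margin of order $j+1$ is a stable function of its own lower margins. Relative sizes are identified if and only if $k\ge j+2$.

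Log-linear analysis of $j+1$ samples sets their $(j+1)$-way interaction to zero. By the third case, one more sample allows that interaction to be an unknown function, at the cost of a single constant $\tau$ shared by all strata. Stability cannot remove this constant, because a fixed share of units that no effort would reach can always be added. Analyticity does remove it.

**Corollary 1 (Identification of absolute sizes).** Let $k\ge3$, and let $(p_1,\dots,p_k)$ be continuously differentiable with rank $k$ on a connected open set $\mathcal X$. In the model of pairwise stability where each $C_{rt}$ is an unknown copula that is real-analytic on $(0,1)^2$, the function $M$ is point-identified.

This model contains all logit and probit models with conditionally independent captures and linear predictors $\Lambda_r+e_r(x)$. The efforts are unknown, and $(\Lambda_1,\dots,\Lambda_k)$ may have any distribution common to all strata. The corollary relies on analytic continuation, so the intervals below do not use it.

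### 4.2 Partial identification with finitely many strata

Now let $\mathcal X=\{1,\dots,K\}$. Exact matches like those of Section 2 will rarely occur, so we use inequalities. Let $\mathcal E$ be a set of pairs of samples.

**Assumption 3 (Monotone overlap).** For $\{r,t\}\in\mathcal E$, all strata $x,y$, and all $\gamma\ge1$,
$$p_r(y)\ge\gamma p_r(x)\ \text{ and }\ p_t(y)\ge\gamma p_t(x)\quad\Longrightarrow\quad p_{rt}(y)\ge\gamma p_{rt}(x).$$

If both samples double their coverage, their overlap must at least double. Under independence it would quadruple.

The assumption holds for a stable differentiable copula satisfying $u\,\partial_uC+v\,\partial_vC\ge C$. Examples include every constant odds ratio, of any size or direction, and the model of Section 2 (Appendix A.3). It is enough that the units a sample gains by expanding are at least half as likely to be recaptured as its existing members.

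We also allow, but do not require, the restrictions of Sun et al. (2023).

**Assumption 4 (Optional odds ratio bounds).** For each stratum and each pair, the odds ratio lies in a known interval $[\eta_{rt}(x),\xi_{rt}(x)]$, which may be $[0,\infty]$.

Write $m_{r\setminus t}=m_r-m_{rt}$. The population size at which the pair has odds ratio $\theta$ is
$$\Psi_{rt}(\theta)=m_{r\setminus t}+m_{t\setminus r}+m_{rt}+\theta\,\frac{m_{r\setminus t}\,m_{t\setminus r}}{m_{rt}}.$$
As in Lemma 1 of Sun et al., Assumption 4 and the requirement $M\ge m_{\rm obs}$ amount to $L(x)\le M(x)\le U(x)$, where
$$L=\max\{m_{\rm obs},\ \max_{r\ne t}\Psi_{rt}(\eta_{rt})\},\qquad U=\min_{r\ne t}\Psi_{rt}(\xi_{rt}).$$

Form a directed graph on $\{0,1,\dots,K\}$, where the extra vertex $0$ has size $M(0)=1$ under every candidate. For strata $x,y$, put $a_T=m_T(y)/m_T(x)$. For each $\{r,t\}\in\mathcal E$ with
$$a_{rt}>\max(a_r,a_t),\tag{1}$$
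draw an arc $x\to y$ of weight $\max(a_r,a_t)$. Condition (1) says that both recapture rates are higher in $y$. Also draw $0\to x$ with weight $U(x)$, if this is finite, and $x\to0$ with weight $1/L(x)$.

Let $W(x,y)$ be the smallest product of weights along a path from $x$ to $y$. Set $W(x,x)=1$, and $W(x,y)=\infty$ if there is no path.

**Theorem 2 (Sharp bounds).** Under Assumptions 3 and 4, the identification set for $M(y)/M(x)$ is an interval with endpoints $1/W(y,x)$ and $W(x,y)$. Taking $x=0$ gives the set for $M(y)$. The set for the total $\sum_{y=1}^KM(y)$ is an interval with endpoints $\sum_{y=1}^K1/W(y,0)$ and $\sum_{y=1}^KW(0,y)$.

### 4.3 Dependence-robust interval estimates

#### 4.3.1 Definition and algorithm

Each stratum has $q=1+k+3\binom k2$ counts with means of the form $m_{\rm obs}$, $m_r$, $m_{rt}$ or $m_{r\setminus t}$. Fix $\alpha\in(0,1/3)$ and put $\ell=\log(2Kq/\alpha)$. For each such count $N$, define
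$$m^-=(\sqrt N-\sqrt\ell)_+^2,\qquad m^+=(\sqrt N+\sqrt\ell)^2.$$

**Definition 1 (Shortest-path confidence interval).** For each $\{r,t\}\in\mathcal E$, draw an arc $x\to y$ of weight
$$\hat w=\max\Big\{\frac{m_r^+(y)}{m_r^-(x)},\frac{m_t^+(y)}{m_t^-(x)}\Big\}\qquad\text{if}\qquad\frac{m^-_{rt}(y)}{m^+_{rt}(x)}>\hat w.$$
Compute $\hat U$ from the formula for $U$, using $m^-$ in the denominator and $m^+$ elsewhere. Compute $\hat L$ with the opposite choices. Draw the arcs at vertex $0$ as before, omitting those with infinite weight.

If some cycle has weight product below one, reject the assumptions and report the empty set. Otherwise let $\hat W$ denote the smallest path products, and define
$$CI(x,y)=[\,1/\hat W(y,x),\ \hat W(x,y)\,].$$

The Floyd–Warshall algorithm computes all these intervals in $O(k^2K^2+K^3)$ operations.

**Theorem 3 (Finite-sample coverage).** Suppose Assumptions 3 and 4 hold. With probability at least $1-\alpha$, the assumptions are not rejected and, simultaneously for all $x,y\in\{0,\dots,K\}$, $CI(x,y)$ contains the whole identification set for $M(y)/M(x)$.

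Summing the endpoints of $CI(0,y)$ over strata gives an interval for the total.

#### 4.3.2 Length of the intervals

Coverage needs no model for how capture probabilities vary. To evaluate length we use the following one. Write $Z(x)=(\log p_1(x),\dots,\log p_k(x))$.

**Assumption 5 (Regular design).** The set $\mathcal E$ contains $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$. The vectors $Z(1),\dots,Z(K)$ are i.i.d. on a compact box $Q\subset\mathbb R^k$, with density bounded away from $0$ and $\infty$. For $\{r,t\}\in\mathcal E$, we have $\log p_{rt}=h_{rt}(Z_r,Z_t)$. Each $h_{rt}$ is continuously differentiable on a neighborhood of the projection of $Q$, with positive partial derivatives whose sum exceeds one.

This implies Assumption 3. The sizes $M(x)$ may depend on the $Z$'s in any way, and the sampling model of Section 3 holds conditionally on them. The *log-length* of an interval $[l,u]$ is $\log(u/l)$.

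**Theorem 4 (Optimal length).** Suppose Assumptions 4 and 5 hold, and let $Q^\circ$ be a compact subset of the interior of $Q$. There are constants $A,c>0$, depending only on $k$, $Q$, $Q^\circ$, the density bounds and the $h_{rt}$, such that the following hold for $K\ge A$.

(a) Suppose $m_{12},m_{13},m_{23}\ge n\ge A\ell\log^2K$ in every stratum. Put
$$\varepsilon_0=\max\{K^{-1/2},(\ell/n)^{1/2}\},\qquad \Delta=\frac{A\,\varepsilon_0\log K}{1+\log(K\varepsilon_0^2)}.$$
With probability at least $1-\alpha-1/K$,
$$CI(x,y)\subseteq\frac{M(y)}{M(x)}\,[e^{-\Delta},e^{\Delta}]\quad\text{for all strata with }Z(x),Z(y)\in Q^\circ.$$
With probability at least $1-1/K$, the identification sets satisfy the same inclusion with $\Delta=A\log K/\sqrt K$, whatever the stratum sizes.

(b) Suppose no odds ratio bounds are imposed, and fix strata $x\ne y$. With probability at least $1-K^{-1/2}$, the identification set for $M(y)/M(x)$ has log-length at least $c\log K/\sqrt K$.

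Consider any interval with coverage $1-\alpha$ throughout the Poisson model under Assumption 3. On the same event, if $m_{\rm obs}(y)\ge1$, it has log-length at least
$$\max\{c\log K/\sqrt K,\ \alpha/\sqrt{m_{\rm obs}(y)}\}$$
with conditional probability at least $1-3\alpha$.

When $n\ge K\ell$, the two bounds match, including the logarithm, at every dependence structure allowed by Assumption 5. In the other regimes they differ by a factor of at most $O(\log^{3/2}K)$, for fixed $\alpha$ and $m_{\rm obs}(y)=O(n)$. When $K\ge n^{1+\gamma}$ for a fixed $\gamma>0$, the length is $O(\sqrt{\ell/n})$.

The theorem also sharpens absolute bounds. On the event in (a), for strata with $Z\in Q^\circ$,
$$\frac{\hat W(0,y)}{M(y)}\le e^{\Delta}\min_{x:\,Z(x)\in Q^\circ}\frac{\hat U(x)}{M(x)},$$
and similarly for lower limits. Each stratum therefore inherits the relative precision of the best one. For instance, suppose the samples happen to be independent and the odds ratios are known only to lie in $[1,10]$. Then $U/M=8.29$ in a stratum with capture probabilities $0.1$, but $U/M=1.36$ in one with capture probabilities $0.8$.

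#### 4.3.3 Smooth dependence

Far fewer strata are needed if the dependence is known to be smooth. Let $z_{rt}=(\log(m_{rt}/m_t),\log(m_{rt}/m_r))$ be the log recapture rates.

**Assumption 6 (Smoothness).** An integer $\beta\ge2$ and a bound $B$ are known. For each pair in $\{1,2,3\}$, there is a function $b_{rt}$ on $\mathbb R^2$, with continuous partial derivatives of orders $0,\dots,\beta$ bounded by $B$, such that in every stratum
$$\log\frac{m_rm_t}{m_{rt}}=\log M+b_{rt}(z_{rt}).\tag{2}$$

Thus the bias of the log Petersen estimate is an unknown smooth function of the recapture rates. Assumption 5 implies this for some $B$ when the $h_{rt}$ are $\beta$ times continuously differentiable.

Consider all positive $M'$ that satisfy (2) for some such functions $b'_{rt}$ and some positive means $m'_T\in[m_T^-,m_T^+]$. Let $CI_S(x,y)$ be the smallest interval containing their ratios $M'(y)/M'(x)$.

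**Theorem 5 (Smooth dependence).** Under Assumption 6, the intervals $CI_S$ have simultaneous coverage at least $1-\alpha$.

Suppose also that Assumption 5 holds with $\beta$ times continuously differentiable $h_{rt}$, that $K\ge A$, and that $m_{12},m_{13},m_{23}\ge n\ge16\ell$ in every stratum. With probability at least $1-\alpha-2/K$, every $CI_S(x,y)$ has log-length at most
$$A\{(\log K/\sqrt K)^\beta+(\ell/n)^{1/2}\log K\}.$$

Conversely, suppose the true $b_{rt}$ obey the bound $B/2$, and fix $x\ne y$. With probability at least $0.9$, the identification set under Assumption 6 contains two values of $\log\{M(y)/M(x)\}$ that differ by $cK^{-\beta/2}$. Here $A$ and $c$ may also depend on $\beta$ and $B$.

Hence about $n^{1/\beta}$ strata give the rate $n^{-1/2}$ up to logarithms. This is the rate available when the dependence is known.

## 5. Discussion

A single CRC table cannot separate dependence from population size, but a collection of tables can. With three samples, a change in one sample's effort leaves the remaining pair undisturbed, and that pair measures the change in population. This suggests a design principle: keep the protocols of at least three sources fixed, let their efforts vary separately, and spend calibration resources on one stratum.

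These results have limitations. First, stability is a substantive assumption. It can fail if a source changes whom it serves, or if the composition of the population differs between strata. The cycle test in Definition 1 detects some violations. No test can detect a varying share of wholly unreachable units, and in that case the ratios describe the reachable population.

Second, the intervals require Assumption 3 or 6, neither of which is needed for Theorem 1. Assumption 3 can fail for widely separated latent classes. Each lower bound on length refers to the model stated with it.

Third, the optimality results concern orders of magnitude. We have not evaluated the constants by simulation or on data. The Brussels data analyzed by Sun et al. form a single table, so applying this approach there would require further survey rounds or sites.

## Supplementary Appendix: Proofs

Constants denoted $A$ and $c$ may change from line to line.

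### A.1 Theorem 1

(a) Let $M'$ be a candidate satisfying Assumption 1 with functions $C'_T$. Put $\lambda=M/M'$, so that $p'_T=\lambda p_T$. The range of $p_{\mathcal F}$ is open, so its coordinates are positive. Hence $\lambda=p'_F/p_F$, for any $F\in\mathcal F$, is continuous.

By the submersion theorem, every point of $\mathcal X$ has a neighborhood whose coordinates fill an open box and include the entries of $p_{\mathcal F}$. Fix $T$ and write these coordinates as $(v,u)$, where $v=p_{\mathcal F_T}$. We show that $\lambda$ does not depend on $u$.

Suppose instead that $\lambda(v_0,u_1)<t_1<t_2<\lambda(v_0,u_2)$. The same inequalities hold for all $v$ in an open neighborhood $O$ of $v_0$. By the intermediate value theorem, for each $v\in O$ and $t\in[t_1,t_2]$ there is a $u$ with $\lambda(v,u)=t$. Stability of the truth and of the candidate at that point gives
$$C'_T(tv)=t\,C_T(v)\qquad(v\in O,\ t\in[t_1,t_2]).$$

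Fix $t\in(t_1,t_2)$. Since $v_0\neq0$, we can shrink $O$ so that $v,\gamma v\in O$ implies $\gamma t\in[t_1,t_2]$. Then
$$t\,C_T(\gamma v)=C'_T(t\gamma v)=t\gamma\,C_T(v).$$
So $C_T$ is homogeneous on $O$, contrary to Assumption 2.

Since the intersection of the $\mathcal F_T$ is empty, every coordinate of the box belongs to $u$ for some $T$. Thus $\lambda$ is locally constant, and it is constant because $\mathcal X$ is connected.

Conversely, $\tau M$ is a candidate exactly when $\tau\ge\sup m_{\rm obs}/M$. It satisfies Assumption 1 with $C'_T(v)=C_T(\tau v)/\tau$.

(b) Here $\lambda=p_F^\gamma\le1$, so $M'=M/\lambda$ is a candidate with continuous $p'_{\mathcal F}$. For each $T$, the vector $p'_{\mathcal F_T}$ contains $p'_F=p_F^{1+\gamma}$. It therefore determines $\lambda$, then $p_{\mathcal F_T}$, and then $p'_T=\lambda C_T(p_{\mathcal F_T})$. So Assumption 1 holds for $M'$. ∎

### A.2 Corollary 1

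Suppose an analytic copula $C$ were homogeneous on an open set. Euler's identity $u\,\partial_uC+v\,\partial_vC=C$ would hold there, and hence on all of $(0,1)^2$. Following rays to the boundary would give $C(u,v)=\min(u,v)$, which is not analytic. So Assumption 2 holds.

By Theorem 1, any candidate in the model has constant $\lambda$. For any pair, its copula $C'$ therefore satisfies $C'(\lambda u,\lambda v)=\lambda C(u,v)$ on an open set.

Suppose $\lambda\ne1$. Exchanging $C$ and $C'$ if necessary, take $\lambda<1$. By analyticity the identity holds on $(0,1)^2$, and letting $v\to1$ gives $C'(w,\lambda)=w$ for $w<\lambda$. A copula is nondecreasing and at most $\min(w,v)$. Hence $C'(w,v)=w$ on the open set where $w<\lambda<v$, and so everywhere by analyticity. This contradicts $C'(w,v)\le v$. Thus $\lambda=1$. ∎

For the logit and probit examples, the inverse link $\Phi$ extends to a bounded holomorphic function on a horizontal strip. Hence $\mathbb E\,\Phi(\Lambda_r+e)$ and $\mathbb E\,\Phi(\Lambda_r+e)\Phi(\Lambda_t+e')$ are analytic in the efforts. The first maps $\mathbb R$ onto $(0,1)$ with positive derivative, so its inverse is analytic. Composing shows that the copulas are analytic.

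### A.3 Examples for Assumption 3

If $u\,\partial_uC+v\,\partial_vC\ge C$, then $C(\gamma u,\gamma v)/\gamma$ is nondecreasing in $\gamma$. Monotonicity of $C$ then gives Assumption 3.

The model of Section 2 has $C=(1/u+1/v-1)^{-1}$, for which $u\,\partial_uC+v\,\partial_vC=C+C^2$.

For a constant odds ratio, write the four cell probabilities as $\pi_{11}=C$, $\pi_{10}=u-C$, $\pi_{01}=v-C$ and $\pi_{00}=1-u-v+C$. Implicit differentiation of $\pi_{11}\pi_{00}/(\pi_{10}\pi_{01})=\theta$ gives
$$u\,\partial_uC+v\,\partial_vC=C+\Big(\pi_{00}\sum_{i,j}\pi_{ij}^{-1}\Big)^{-1}.$$
Both examples also satisfy the strict derivative conditions of Assumption 5.

### A.4 Theorem 2

**Lemma 1 (Graph characterization).** A positive function $M'$ is a candidate satisfying Assumptions 3 and 4 if and only if $M'(y)\le wM'(x)$ for every arc $x\to y$ of weight $w$, with strict inequality for arcs between strata.

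*Proof.* The arcs at $0$ express $L\le M'\le U$. Fix strata $x,y$ and a pair in $\mathcal E$. Put $\tau=M'(y)/M'(x)$ and $w=\max(a_r,a_t)$, so that $p'_T(x)/p'_T(y)=\tau/a_T$.

Consider Assumption 3 with $x$ and $y$ exchanged. Its hypothesis holds exactly when $1\le\gamma\le\tau/w$, and its conclusion reads $\gamma\le\tau/a_{rt}$. It therefore fails for some $\gamma$ exactly when $\tau\ge w$ and $a_{rt}>w$. ∎

By Lemma 1, the identification set is convex in $\log M'$, so the sets in Theorem 2 are intervals. Multiplying the arc inequalities along paths shows that the stated bounds are valid.

For sharpness, give an arc $s\to s'$ of weight $w$ the *cost* $\log\{wM(s)/M(s')\}$. By Lemma 1 applied to the truth, costs are nonnegative, and they are positive between strata. The least total cost from $x$ to $y$ is
$$d(x,y)=\log\{W(x,y)M(x)/M(y)\}.$$

Fix $x$ and $R>0$, and put $f(s)=\min\{d(x,s),R\}$. Along any arc, $f$ increases by at most the cost. So for $0\le\theta<1$, the function
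$$M'(s)=M(s)\exp\{\theta(f(s)-f(0))\}$$
satisfies the conditions of Lemma 1. As $\theta\uparrow1$ and $R\to\infty$, $M'(y)/M'(x)\to W(x,y)$ for all $y$ at once.

The choice $f(s)=-\min\{d(s,x),R\}$ likewise approaches all lower endpoints at once. Taking $x=0$ gives the statement about the total. ∎

### A.5 Theorem 3

Each count $N$, with mean $m$, is Poisson or a sum of independent Bernoulli variables. Thus $\mathbb Ee^{\theta N}\le\exp\{m(e^\theta-1)\}$ for all real $\theta$. Chernoff's bound shows that the upper tail at $u>m$, or the lower tail at $u<m$, is at most
$$\exp\{-(u\log(u/m)-u+m)\}\le\exp\{-(\sqrt u-\sqrt m)^2\}.$$
The last step uses $\log(u/m)\ge2(1-\sqrt{m/u})$.

Let $\mathcal G$ be the event that $|\sqrt N-\sqrt m|\le\sqrt\ell$ for all $Kq$ counts. Then $P(\mathcal G)\ge1-2Kqe^{-\ell}=1-\alpha$.

On $\mathcal G$, every mean lies in $[m^-,m^+]$. Every estimated arc is then a true arc, with weight at least its true weight. By Lemma 1 no cycle has product below one. Moreover $\hat W\ge W$, so Theorem 2 gives the result. ∎

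We record a consequence for later use. On $\mathcal G$ we have $|\sqrt{m^\pm}-\sqrt m|\le2\sqrt\ell$. So for $m\ge n\ge16\ell$,
$$|\log(m^\pm/m)|\le\sigma:=8\sqrt{\ell/n}.\tag{3}$$

### A.6 Theorem 4

The upper bound rests on joining any two strata by a short chain of near matches. By compactness, there is $\kappa\in(0,1]$ such that the partial derivatives of each $h_{rt}$ sum to at least $1+\kappa$ on the projection of $Q$.

Call $(x,y)$ a *step of size* $\delta>0$ if, for some pair $\{r,t\}\subset\{1,2,3\}$, both $Z_r(y)-Z_r(x)$ and $Z_t(y)-Z_t(x)$ lie in $[\delta,(1+\kappa/2)\delta]$. The remaining coordinates are unrestricted. Put $D=\lceil4/\kappa\rceil+1$, and let $Q_3$ be the projection of $Q$ onto the first three coordinates.

**Lemma 2 (Short chains).** There are $A_0,c_0>0$ such that the following holds for all large $K$. Let $A_0K^{-1/2}\le\varepsilon\le c_0/\log K$, and put
$$g=K\varepsilon^2,\qquad G=\lceil\log K/\log g\rceil.$$
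Call a stratum *interior* if $(Z_1,Z_2,Z_3)$ is at distance at least $8DG\varepsilon$ from the boundary of $Q_3$. With probability at least $1-1/K$, every ordered pair of distinct interior strata is joined by at most $6G+2$ steps, each of size at least $\varepsilon$, whose sizes sum to at most $8DG\varepsilon$.

*Proof.* Condition on the positions of two interior strata $x$ and $y$. By a union bound, it suffices to show that the chain fails to exist with probability at most $K^{-3}$.

*Poisson points.* The law of $(Z_1,Z_2,Z_3)$ is a mixture that gives some fixed weight $\pi_0>0$ to the uniform law on $Q_3$. Except with probability $e^{-cK}$, the number of other strata drawn from this uniform component exceeds an independent Poisson variable with mean $K\pi_0/2$. Keep that many of them and color them at random with three colors. Outside this exceptional event, the other strata contain three independent Poisson processes $\Pi_1,\Pi_2,\Pi_3$ on $Q_3$, each with intensity $c_1K$.

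*Grid.* Translate coordinates so that $[-2\rho,2\rho]^3\subseteq Q_3$ for a fixed $\rho>0$. The *index* of a coordinate value $z$ is $\lfloor z/\varepsilon\rfloor$. Two kinds of move are steps of size at least $\varepsilon$.

- A *short step* raises two indices by exactly $D$. The increments lie between $(D-1)\varepsilon$ and $(D+1)\varepsilon$.
- A *long step* raises two indices by amounts in $\{DG,\dots,DG+G-1\}$. The increments lie between $(DG-1)\varepsilon$ and $(DG+G)\varepsilon$.

In both cases the ratio of the two limits is at most $1+2/(D-1)\le1+\kappa/2$.

Put $I=\lfloor\rho/\varepsilon\rfloor$, $J=\{0,\dots,I-1\}$ and $\mu=c_1K\varepsilon^3I$. For small $c_0$ we have $\mu\ge c_1\rho g/2$. Also $g\ge A_0^2$ and $Gg\ge(g/\log g)\log K$. Given any constant $A_1$, we can therefore take $A_0$ large and $c_0$ small so that
$$\mu\ge8\sqrt g\ge8,\qquad G\mu\ge A_1\log K,\qquad \max(8D,A_1\log K)\le I\le\sqrt K.\tag{4}$$
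All grid cells used below lie in $Q_3$, by the interior condition and the choice of $\rho$.

*Forward search.* Let $x$ have indices $(i_1,i_2,i_3)$. In round $j=1,\dots,3G$, inspect the points of $\Pi_1$ whose first index is
$$u_j=i_1+DG+(j-1)D.$$
In odd rounds, call coordinate 2 the entry coordinate and coordinate 3 the exit coordinate. Reverse these roles in even rounds.

Round 1 accepts the points with entry index in $i_2+\{DG,\dots,DG+G-1\}$ and exit index in $J$. Let $R_j\subseteq J$ be the set of exit indices accepted in round $j$. Round $j+1$ accepts the points with entry index in $R_j+D$ and exit index in $J$. Every point accepted in round $j$ is reached from $x$ by one long step and $j-1$ short steps.

Different rounds inspect disjoint regions. Put $r_0=G$ and $r_j=|R_j|$. Given the earlier rounds,
$$r_j\sim\mathrm{Bin}\big(I,\ 1-e^{-\mu r_{j-1}/I}\big).$$
For $t\ge0$ we have $0.8(1-e^{-t})\ge\min(t/8,3/4)$, by concavity, monotonicity and evaluation at $t=6$. So $\varphi(r_{j-1})$ is at most $0.8$ times the binomial mean, where $\varphi(r)=\min(\mu r/8,3I/4)$. Chernoff's bound gives
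$$P\{r_j<\varphi(r_{j-1})\mid\text{earlier rounds}\}\le e^{-\varphi(r_{j-1})/50}.$$

As long as no round has failed in this way, (4) gives $\varphi(r_{j-1})\ge(A_1/8)\log K$. Hence, except with probability $3GK^{-A_1/400}$,
$$r_j\ge\min\{(\mu/8)^jG,\ 3I/4\}\qquad(j\le3G).$$
Since $(\mu/8)^G\ge g^{G/2}\ge\sqrt K\ge I$, we obtain $r_j\ge3I/4$ for $G\le j\le3G$.

*Backward search.* Repeat the construction from $y$ using $\Pi_2$, with all shifts negated and coordinates 1 and 2 exchanged. The same failure bound applies. An odd round in $[G,3G]$ yields an index $v$ and a set $R'\subseteq J$ with $|R'|\ge3I/4$. For every $i\in R'$, some point with second index $v$ and third index $i$ reaches $y$ by fewer than $3G$ short steps and one long step.

*Joining the searches.* Let $j\in[G,3G]$ be odd. Consider a point with first index $u_j+D$, second index $v-D$, and third index in $(R_j+D)\cap(R'-D)$. It is reached from the forward search by a short step in the pair $\{1,3\}$. It reaches the backward search by a short step in the pair $\{2,3\}$.

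Both shifted sets lie in a range of $I+2D$ integers, so their intersection has at least $I/2-2D\ge I/4$ elements. There are at least $G$ choices of $j$. Thus $\Pi_3$ contains no such point with probability at most $e^{-G\mu/4}\le K^{-A_1/4}$.

For large $A_1$, the failure probabilities sum to at most $K^{-3}$. The chain has two long steps and at most $6G$ short steps, so its total size is at most $8DG\varepsilon$. ∎

*Proof of Theorem 4(a).* Consider a step $(s,s')$ of size $\delta$ in the pair $\{r,t\}$. Moving by $\delta$ along the diagonal raises $h_{rt}$ by at least $(1+\kappa)\delta$, and the rest of the move does not lower it. The ratio of population sizes cancels in (1), so
$$\log\{a_{rt}/\max(a_r,a_t)\}\ge\kappa\delta/2.$$
The step is therefore an arc of the true graph, with cost at most $(1+\kappa/2)\delta$.

On $\mathcal G$, (3) shows that estimation changes each log ratio by at most $2\sigma$. If $\kappa\delta/2>4\sigma$, the step is also an arc of the estimated graph, and
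$$\log\{\hat wM(s)/M(s')\}\le(1+\kappa/2)\delta+2\sigma\le2\delta.$$

Apply Lemma 2 with $\varepsilon=A_2\varepsilon_0$, where $A_2=\max(A_0,65/\kappa)$. Every step in the lemma then satisfies $\kappa\delta/2>4\sigma$. For large $A$, the conditions on $K$ and $n$ make $\varepsilon\log K$ as small as we wish. So the lemma applies, and all strata with $Z\in Q^\circ$ are interior. Multiplying along a chain gives
$$\log\{\hat W(x,y)M(x)/M(y)\}\le16DG\varepsilon.$$

Finally, $G\le2\log K/\log g$ and $\log g\ge1+\log(K\varepsilon_0^2)$, so the right side is at most $\Delta$. Exchanging $x$ and $y$ bounds the lower endpoint. For the identification sets, use the true graph with $\varepsilon=A_0K^{-1/2}$. ∎

*Proof of Theorem 4(b).* No arc leaves vertex $0$, so paths from $x$ to $y$ pass only through strata. Choose $b\in(0,1]$ such that all partial derivatives of the $h_{rt}$ lie in $[b,1/b]$ on the projections of $Q$.

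Consider an arc in the pair $\{r,t\}$, and let $\delta_1\ge\delta_2$ be the two increments of $(Z_r,Z_t)$. Its cost is $\delta_1$, which is positive by Lemma 1. If $\delta_2<0$, then (1) and the mean value theorem give $0<\delta_1/b-b|\delta_2|$. In either case, the cost is at least $b^2\max(|\delta_1|,|\delta_2|)$.

Fix a sequence of $j+1$ distinct strata from $x$ to $y$, and a pair of samples for each of its $j$ links. Let $\rho_i$ be the sup-norm increment of that pair's coordinates along link $i$. Let $\bar f$ bound all bivariate marginal densities of $Z$. Given the earlier positions, $\rho_i$ has density at most $8\bar f\rho_i$. Hence
$$P\Big(\sum_i\rho_i\le R\Big)\le(8\bar f)^j\int_{\rho_i\ge0,\ \sum\rho_i\le R}\prod_i\rho_i\,d\rho=\frac{(8\bar fR^2)^j}{(2j)!}.$$

With $\omega=|\mathcal E|$, there are at most $K^{j-1}\omega^j$ such labeled sequences. The probability that any of them, of any length, has $\sum\rho_i\le R$ is at most
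$$\frac1K\sum_{j\ge1}\frac{(8\bar f\omega KR^2)^j}{(2j)!}\le\frac1K\exp\big(R\sqrt{8\bar f\omega K}\big).$$
This equals $K^{-1/2}$ for $R=\log K/(2\sqrt{8\bar f\omega K})$. Outside that event, $d(x,y)\ge b^2R$.

By Theorem 2, the identification set then contains a candidate whose log ratio exceeds the true one by $b^2R/2$. In the Poisson model it generates the same distribution of data. A valid interval contains both values with probability at least $1-2\alpha$.

For the other term, multiply $M(y)$ by $1+t$, where $t=2\alpha/\sqrt{m_{\rm obs}(y)}\le1$, and keep all capture probabilities fixed. Assumption 3 still holds. The Kullback–Leibler divergence is
$$m_{\rm obs}(y)\{t-\log(1+t)\}\le2\alpha^2.$$
By Pinsker's inequality, the total variation distance is at most $\alpha$. A valid interval thus contains both ratios with probability at least $1-3\alpha$, and their logarithms differ by $\log(1+t)\ge t/2$. Use whichever of the two alternatives gives the larger bound. ∎

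### A.7 Theorem 5

*Coverage.* On $\mathcal G$, the truth is among the functions defining $CI_S$.

*Recapture rates.* Under Assumption 5,
$$z_{rt}=\zeta_{rt}(Z_r,Z_t):=(h_{rt}-Z_t,\ h_{rt}-Z_r).$$
Apply the mean value theorem to $h_{rt}$. An increment of $\zeta_{rt}$ equals the increment of $(Z_r,Z_t)$ multiplied by a bounded matrix with determinant $\partial_1h_{rt}+\partial_2h_{rt}-1$, evaluated at an intermediate point. This determinant is bounded away from zero on a rectangle slightly larger than the projection of $Q$. So $\zeta_{rt}$ is a bi-Lipschitz diffeomorphism there.

In particular, (2) holds with $b_{rt}=(Z_r+Z_t-h_{rt})\circ\zeta_{rt}^{-1}$ times a smooth cutoff. This justifies the remark after Assumption 6.

*Upper bound.* Work on $\mathcal G$. Take any $M'$ and $b'_{rt}$ allowed in the definition of $CI_S$, and put
$$\lambda_s=\log\{M(s)/M'(s)\},\qquad \phi_{rt}=(b'_{rt}-b_{rt})\circ\zeta_{rt}.$$
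By (2) and (3), for every stratum and each of the three pairs,
$$|\lambda_s-\phi_{rt}(Z_r(s),Z_t(s))|\le A\sigma.\tag{5}$$
Let $S$ be the largest oscillation and $H$ the largest Lipschitz constant of the three functions $\phi_{rt}$ on the projections of $Q$. Put $R=\log K/\sqrt K$.

Apply Lemma 2 with $\varepsilon=A_0K^{-1/2}$. By (5), $\lambda$ changes by at most $A(H\delta+\sigma)$ along a step of size $\delta$. So for all interior strata,
$$|\lambda_x-\lambda_y|\le A(HR+\sigma\log K).$$

Divide each two-dimensional projection of the interior region into $O(K)$ rectangles with sides between $R$ and $2R$. A given rectangle contains no interior stratum with probability at most $e^{-c\log^2K}$. So with probability at least $1-1/K$, every point of each of the three projections of $Q$ is within $AR$ of the projection of an interior stratum. Using (5) again,
$$S\le A(HR+\sigma\log K).\tag{6}$$

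The derivatives of $\phi_{rt}$ of order $\beta$ are bounded by a constant. On any coordinate segment of length $w$, $\phi_{rt}$ is therefore within $Aw^\beta$ of its Taylor polynomial of degree $\beta-1$. Markov's inequality for polynomials gives the Landau–Kolmogorov bound
$$H\le A(S/w+w^{\beta-1})$$
for every $w$ smaller than the sides of $Q$.

Take $w$ to be a large constant multiple of $R$ and substitute into (6). This gives $S\le S/2+A(R^\beta+\sigma\log K)$, and hence $S\le A(R^\beta+\sigma\log K)$. By (5), $|\lambda_x-\lambda_y|\le S+2A\sigma$ for all strata. The events used do not depend on $M'$ or $b'_{rt}$, so the length bound follows.

*Lower bound.* Let $w=c_2K^{-1/2}$. Since $\zeta_{rt}$ is bi-Lipschitz, the probability that some other stratum has $z_{rt}$ within $w$ of $z_{rt}(y)$, for any of the three pairs, is at most $AKw^2$. This is below $0.1$ for small $c_2$.

Outside that event, take a smooth function $\chi$ supported in the unit disc with $\chi(0)=1$. Set
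$$M'(y)=e^\delta M(y),\qquad b'_{rt}(z)=b_{rt}(z)-\delta\,\chi\big((z-z_{rt}(y))/w\big),$$
and leave all other sizes unchanged. Equation (2) holds with the same means. If $\delta=c_3w^\beta$ with $c_3$ small, the functions $b'_{rt}$ obey the bound $B$. So $M'$ lies in the identification set, and it shifts $\log\{M(y)/M(x)\}$ by $cK^{-\beta/2}$. ∎
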